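\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\e{\mathbf{e}}
\def\ep{\mathbf{e}_p}
\def\eps{\varepsilon}
\def\ord{\mathrm{ord}\,}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title{Small primitive roots among Fermat quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q_p(n)$ be the Fermat quotient of $n$ modulo a prime $p$, and let $n_p$ be the least $n$ for which $q_p(n)$ is a primitive root modulo $p$. I.~E.~Shparlinski has shown that $n_p\le p^{3/4+o(1)}$. We prove by classical means that $n_p\le p^{1/2+o(1)}$ for every $p$, and that $n_p\le(\log p)^{O(1)}$ for infinitely many $p$. From the Riemann hypothesis for Kummer fields we deduce that
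$$
n_p\le \exp\left((\log\log p)^{2+o(1)}\right)
$$
for almost all $p$. We also estimate multiplicative character sums with the first $N$ Fermat quotients, and count the primitive roots among them, for $N\ge p^{3/4+\eps}$. The Riemann hypothesis for Dirichlet $L$-functions extends this range to $N\ge p^{1/2+\eps}$. Proofs of both hypotheses have recently been announced.
\end{abstract}

\section{Introduction}

\subsection{Previous results}

Let $p$ be a prime and let $p\nmid u$. The {\it Fermat quotient\/} $q_p(u)$ is the least nonnegative residue of $(u^{p-1}-1)/p$ modulo $p$. It behaves like a logarithm:
\begin{equation}
\label{eq:log}
q_p(uv)\equiv q_p(u)+q_p(v)\pmod p .
\end{equation}
As observed by Heath-Brown~\cite{HB}, for $p\nmid a$ the function $\ep(aq_p(n))$, where $\ep(z)=\exp(2\pi i z/p)$, is a primitive character modulo $p^2$. Multiples of $p$ are omitted from all sums and sets involving $q_p$. Put
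$$
S_p(a;N)=\sum_{n\le N}\ep(aq_p(n))\mand I_p(N)=\#\{q_p(n):\ n\le N\}.
$$
Let $\ell_p$ be the least $n$ with $q_p(n)\ne0$, and let $n_p$ be the least $n$ for which $q_p(n)$ is a primitive root modulo $p$. Lenstra~\cite{Len} has proved that
\begin{equation}
\label{eq:Len}
\ell_p\ll(\log p)^2,
\end{equation}
see~\cite{BFKS} for a sharper exponent. Shparlinski~\cite{Shp} has obtained the bound
\begin{equation}
\label{eq:Shp aver}
\begin{split}
\sum_{P<p\le 2P}&\max_{p\nmid a}|S_p(a;N_p)|^{2\nu}\\
&\le\left(P^3+N^\nu+\min\{N^\nu P^{1/2},N^{\nu/2}P^2\}\right)N^\nu P^{o(1)}
\end{split}
\end{equation}
for fixed $\nu$, $N\le P^2$ and $N<N_p\le 2N$, and also the bounds
\begin{equation}
\label{eq:Shp}
I_p(N)\gg \frac{N^2}{p(\log N)^2}\quad(N<p)\mand n_p\le p^{3/4+o(1)}.
\end{equation}
At the end of~\cite{Shp} he asks for estimates of the sums $\sum_{n\le N}\eta(q_p(n))$, with a nonprincipal character $\eta$ modulo $p$, below $N=p^{5/4}$. Chang~\cite{Chang} has given such estimates for $N\ge p^{1+\eps}$.

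In November 2026 Alp\"oge announced a formalised proof of the Riemann hypothesis for Dirichlet $L$-functions; a written account is given by Liu~\cite[Theorem~1.1]{Liu}. A standard consequence of this hypothesis (see, for example,~\cite[Section~4]{HS}) is
\begin{equation}
\label{eq:L}
\max_{p\nmid a}|S_p(a;N)|\le N^{1/2}p^{o(1)}. \tag{L}
\end{equation}
This supersedes~\eqref{eq:Shp aver}, and by the Parseval identity it is optimal for $N\le p/2$. It also gives $I_p(N)\ge Np^{-o(1)}$ for $N<p$. However, it does not settle the questions about primitive roots. Inserted in the argument of~\cite{Shp}, it leads to $n_p\le p^{1/2+o(1)}$. For multiplicative character sums it gives, via Gauss sums, only the range of Chang. We take these consequences of~\eqref{eq:L} as the bounds to be beaten.

\subsection{Our results}

Our main result, Theorem~\ref{thm:almost all}, replaces the exponents $3/4$ and $1/2$ by $o(1)$ for almost all primes:
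\begin{equation}
\label{eq:main}
n_p\le\exp\left((\log\log p)^{2+o(1)}\right).
\end{equation}
We look for $n$ among the powers of $\ell_p$. By~\eqref{eq:log} this leads to the search for a primitive root in a short progression $c,2c,\ldots,Jc$, where nothing is known about $c$. The proof uses the prime counting estimate~\eqref{eq:K} of Section~\ref{sec:Kummer}. This estimate follows from the Riemann hypothesis for Dedekind zeta functions, a proof of which has been announced in~\cite{ERH}. Without it, we still obtain $n_p\le(\log p)^{O(1)}$ for infinitely many primes, and very small power nonresidues for almost all primes (Theorem~\ref{thm:uncond}).

For every $p$, Theorem~\ref{thm:char} shows cancellation in $\sum_{n\le N}\eta(q_p(n))$ and gives an asymptotic formula for the number of primitive roots among the first $N$ Fermat quotients. It holds for $N\ge p^{3/4+\eps}$, and with~\eqref{eq:L} for $N\ge p^{1/2+\eps}$. The saving is logarithmic.

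Finally, we improve each of the bounds in~\eqref{eq:Shp aver} and~\eqref{eq:Shp} without any information on zeros of $L$-functions. Theorem~\ref{thm:aver} reduces the first factor in~\eqref{eq:Shp aver} to $P^{11/4}+N^\nu$. Theorems~\ref{thm:image} and~\ref{thm:every} give
$$
I_p(N)\ge Np^{-o(1)}\quad (N<p)\mand n_p\le p^{1/2+o(1)}
$$
for every $p$. These exponents are no better than those implied by~\eqref{eq:L}; the point is that they have short classical proofs.

We have not verified the arguments of~\cite{Liu,ERH}. Every statement below which depends on~\eqref{eq:L} or~\eqref{eq:K} says so explicitly. We do not prove that $n_p\le p^{o(1)}$ for {\it every\/} prime, see Section~\ref{sec:comments}.

\subsection{Notation}

The letters $p$, $\ell$ and $r$ denote primes, and $p$ and $P$ are assumed to be large. We write $p\sim P$ for $P<p\le 2P$, and $\e(t)=\exp(2\pi it)$. The functions $\mu$, $\varphi$ and $\omega$ are the M\"obius function, the Euler function and the number of distinct prime divisors. Implied constants may depend on parameters described as fixed. Norms of functions on $\F_p$ are taken with respect to the counting measure.

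\section{Preparations}

\subsection{Large sieve with one character per modulus}

For any complex $c_m$ and $M\ge 2$, orthogonality gives
\begin{equation}
\label{eq:compl}
\max_{M'\le M}\left|\sum_{m\le M'}c_m\right|\le\int_{-1/2}^{1/2}\left|\sum_{m\le M}c_m\e(mt)\right|\min\{M,|t|^{-1}\}\,dt .
\end{equation}
The kernel has integral $O(\log M)$. So, by the H\"older inequality, a moment bound which is uniform in $t$ extends to maximal partial sums at the cost of a power of $\log M$.

The next lemma is an application of the reflection method of Jutila~\cite{Jut}.

\begin{lemma}
\label{lem:sieve}
For each $p\sim P$ let $\chi_p$ be a primitive character modulo $p^2$. Then for any $K\ge1$ and any complex $\rho_k$,
$$
\sum_{p\sim P}\left|\sum_{k\le K}\rho_k\chi_p(k)\right|^2\le(K+P^{11/4})P^{o(1)}\sum_{k\le K}|\rho_k|^2 .
$$
\end{lemma}

\begin{proof}
Adding zero coefficients, we may assume that $K\ge P^{11/4}$. The function $f(t)=(\sin(\pi t/2)/(\pi t/2))^2$ is nonnegative, satisfies $f\gg1$ on $[0,1]$, and has Fourier transform $2\max\{1-2|\xi|,0\}$. By duality it suffices to show that the matrix
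$$
G_{p,r}=\sum_{k\in\Z}f(k/K)\psi_{p,r}(k),\qquad \psi_{p,r}=\chi_p\overline\chi_r,\qquad p,r\sim P,
$$
has operator norm at most $KP^{o(1)}$. Its diagonal entries are $O(K)$. For $p\ne r$ the character $\psi_{p,r}$ is primitive modulo $(pr)^2$, so Poisson summation and partial summation give
$$
G_{p,r}\ll KP^{-2}D_{p,r},\qquad D_{p,r}=\max_{M'\le M}\left|\sum_{m\le M'}\psi_{p,r}(m)\right|,\qquad M=8P^{5/4}.
$$
For any real $t$ there are coefficients $|b_n|\le P^{o(1)}$ such that
$$
\sum_{p,r\sim P}\left|\sum_{m\le M}\e(mt)\psi_{p,r}(m)\right|^4
=\sum_{n,n'\le M^2}b_n\overline{b_{n'}}\left|\sum_{p\sim P}\chi_p(n)\overline\chi_p(n')\right|^2 .
$$
We replace each $b_n$ by this upper bound and reverse the computation. By the P\'olya--Vinogradov inequality, the sum is at most
$$
P^{o(1)}\sum_{p,r\sim P}\left|\sum_{n\le M^2}\psi_{p,r}(n)\right|^2\le (PM^4+P^6)P^{o(1)}=P^{6+o(1)}.
$$
Now~\eqref{eq:compl} gives $\sum D_{p,r}^4\le P^{6+o(1)}$, and hence $\sum D_{p,r}^2\le P^{4+o(1)}$. Thus the off-diagonal part of the matrix has Hilbert--Schmidt norm at most $KP^{o(1)}$.
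\end{proof}

\subsection{Double sums of multiplicative characters}

We need a weighted form of a bound of Karatsuba~\cite{Kar} in which one variable may be very short.

\begin{lemma}
\label{lem:double}
Let $\delta>0$ and $(\log p)^4\le Y\le p$. Suppose that the complex functions $\alpha,\beta$ on $\F_p$ satisfy
$$
\|\alpha\|_1\le A,\quad \|\alpha\|_2^2\le A^2p^{-1/2-\delta},\quad \|\beta\|_1\le B,\quad\|\beta\|_2^2\le B^2/Y .
$$
Then for any nonprincipal character $\eta$ modulo $p$,
$$
\left|\sum_{u,v\in\F_p}\alpha(u)\beta(v)\eta(u+v)\right|\le 2ABY^{-\delta/4}.
$$
\end{lemma}

\begin{proof}
Denote the sum by $\Sigma$ and let $\nu=\lceil\log p/\log Y\rceil$. By the H\"older inequality,
$$
|\Sigma|^{2\nu}\le A^{2\nu}p^{-1/2-\delta}\sum_{u\in\F_p}\left|\sum_{v\in\F_p}\beta(v)\eta(u+v)\right|^{2\nu}.
$$
We expand the power. If some value occurs exactly once in $(v_1,\ldots,v_{2\nu})$, the Weil bound shows that the sum over $u$ is at most $2\nu p^{1/2}$ in absolute value. Any other tuple defines a partition of $\{1,\ldots,2\nu\}$ into blocks of size at least $2$. There are at most $\nu^{2\nu}$ such partitions, and each contributes at most $p\|\beta\|_2^{2\nu}$. Since $\nu^2\le Y^{1/2}$, we have $(\nu^2/Y)^\nu\le p^{-1/2}$. Hence
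$$
|\Sigma|^{2\nu}\le(AB)^{2\nu}(2\nu+1)p^{-\delta},
$$
and it remains to note that $\nu\le2\log p/\log Y$.
\end{proof}

\subsection{Coincidences between Fermat quotients}

Let $E_p(M)$ be the number of pairs of positive integers $u,v\le M$ with $q_p(u)=q_p(v)$. This equality means that $u/v$ lies in the subgroup of order $p-1$ of the units modulo $p^2$.

\begin{lemma}
\label{lem:energy}
For $1\le M\le p^2$ we have
$$
E_p(M)\le\left(Mp^{\kappa}+M^2/p\right)p^{o(1)}
$$
with $\kappa=1/4$. If~\eqref{eq:L} holds, we can take $\kappa=0$.
\end{lemma}

\begin{proof}
The first claim is the case $\nu=1$ of a result of Bourgain, Konyagin and Shparlinski~\cite[Theorem~1]{BKS}, applied to this subgroup. The second follows from $pE_p(M)=\sum_{a=0}^{p-1}|S_p(a;M)|^2$.
\end{proof}

\subsection{An inequality for symmetric functions}

\begin{lemma}
\label{lem:sym}
Let $m\ge2$ be even, and let $\sigma_m$ be the $m$th elementary symmetric function of $x_1,\ldots,x_L\in[-1,1]$. Then
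$$
(x_1+\ldots+x_L)^m\le 2\,m!\,\sigma_m+(2m)^mL^{m/2}.
$$
\end{lemma}

\begin{proof}
Put $s_j=\sum_i x_i^j$. We use the classical identity
$$
m!\,\sigma_m=\sum_{\tau}\mathrm{sgn}(\tau)\prod_{C}s_{|C|},
$$
where $\tau$ runs over the permutations of $m$ points and $C$ over the cycles of $\tau$. The identity permutation gives $s_1^m$. At most $m^j$ permutations move exactly $j$ points. Each has at most $j/2$ nontrivial cycles, so its term is at most $|s_1|^{m-j}L^{j/2}$ in absolute value. With $Z=\max\{|s_1|,2mL^{1/2}\}$ we obtain
$$
|m!\,\sigma_m-s_1^m|\le Z^m\sum_{j\ge2}2^{-j}\le\frac12s_1^m+\frac12(2m)^mL^{m/2},
$$
which implies the result.
\end{proof}

\subsection{Small primes in cosets of small subgroups}

The following counting argument is due to Matthews~\cite{Mat}, see also Gupta and Murty~\cite{GM}.

\begin{lemma}
\label{lem:coset}
Fix $\delta\in(0,1)$ and let $s=\lceil1/\delta\rceil$. For all but $O(P^{1-\delta^2/2})$ primes $p\sim P$, no coset of a subgroup of $\F_p^*$ of index at least $P^\delta$ contains more than $s$ primes $\ell\le\log P$.
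\end{lemma}

\begin{proof}
Such a subgroup has at most $T=2P^{1-\delta}$ elements. Let $h=\lceil T^{1/s}\rceil$, and suppose that distinct primes $r_0,\ldots,r_s\le\log P$ lie in one coset. Then two of the products $\prod_{i=1}^s(r_i/r_0)^{e_i}$ with $0\le e_i\le h$ agree modulo $p$. So $p$ divides the numerator of a nonzero number
$$
\prod_{i=1}^s(r_i/r_0)^{f_i}-1,\qquad |f_i|\le h .
$$
There are $O(h^s(\log P)^{s+1})$ such numbers, and each numerator has $O(h)$ prime divisors exceeding $P$. Finally, $h^{s+1}\ll P^{1-\delta^2}$.
\end{proof}

\subsection{Primitive roots in short progressions}
\label{sec:Kummer}

Let $d$ be squarefree, let $f\mid d$, and let $b=u/v$ with positive integers $u,v\le P$. Denote by $\Pi(d,f,b)$ the number of primes $p\sim P$ such that $p\equiv1\pmod d$ and $b$ is an $f$th power modulo $p$. These are the primes $p\sim P$ which split completely in the Kummer field $\Q(\zeta_d,b^{1/f})$, where $\zeta_d=\e(1/d)$. The estimate we need is that, for some fixed $\vartheta\in[1/2,1)$ and uniformly in $d\le P$, $f$ and $b$,
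\begin{equation}
\label{eq:K}
\Pi(d,f,b)=\frac{X}{[\Q(\zeta_d,b^{1/f}):\Q]}+O(P^\vartheta\log P),\qquad X=\int_P^{2P}\frac{dt}{\log t}. \tag{K}
\end{equation}
The Riemann hypothesis for these fields gives~\eqref{eq:K} with $\vartheta=1/2$, see~\cite[Th\'eor\`eme~4 and Proposition~6]{Serre}.

We also use the lower bound of the linear sieve, see~\cite[Theorem~11.13 and Section~12.1]{FI}.

\begin{lemma}
\label{lem:linear}
There is an absolute constant $c_1>0$ with the following property. Let $R$ be sufficiently large and let $Q$ be a product of distinct primes less than $R$. In a sequence of $t$ integers, let $A_d$ terms be divisible by $d$. Then the number of terms coprime to $Q$ is at least
$$
\frac{c_1t}{\log R}-\sum_{d\mid Q,\ d\le R^3}\left|A_d-\frac td\right|.
$$
\end{lemma}

In the next proof the prime divisors of $p-1$ are divided into ranges as in the work of Hooley~\cite{Hoo}. See Elliott and Murata~\cite{EM} for the least primitive root, which is the case $c=1$. What matters for us is the uniformity in $c$.

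\begin{lemma}
\label{lem:dilate}
Assume~\eqref{eq:K}. There are constants $c_2,J_0>0$ such that, for $J_0\le J\le\log P$, all but $O(X\exp(-J^{1/100}))$ of the primes $p\sim P$ with
\begin{equation}
\label{eq:omega}
\omega(p-1)\le c_2J/(\log J)^2
\end{equation}
have the following property: for every $c\in\F_p^*$ there is a positive integer $j\le J$ such that $cj$ is a primitive root modulo $p$.
\end{lemma}

\begin{proof}
Let $\cL$ be the set of primes in $(J/2,J]$ and let $t=\#\cL\asymp J/\log J$. Put
$$
w=\lceil J^{1/100}\rceil,\quad R=J^{1/20},\quad k=\lceil J^{1/5}\rceil,\quad Y=e^{2w},\quad\delta=\frac{1-\vartheta}2 .
$$
For large $J_0$ we have $R^3<J/2$ and $J^2\le e^w$. Moreover, $Y^w$ and $J^k$ are $P^{o(1)}$. In each of the first three steps we discard $O(Xe^{-w})$ primes $p\sim P$.

\smallskip
{\it Step 1: characters of small order.}
Let $\cD$ consist of the squarefree integers in $[2,R^3]$ and the primes up to $Y$. Take $d\in\cD$ and
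$$
b=\frac{r_1\cdots r_k}{r_{k+1}\cdots r_{2k}},\qquad r_1,\ldots,r_{2k}\in\cL .
$$
Let $r\mid d$. If $b$ is not an $r$th power in $\Q$, then it is not an $r$th power in $\Q(\zeta_d)$. For odd $r$ this holds because $\Q(b^{1/r})$ is not normal. For $r=2$ we have $d\le R^3<J/2$, so $\Q(\sqrt b)$ ramifies at a prime of $\cL$ which does not divide $d$. Hence, for $f\mid d$,
$$
[\Q(\zeta_d,b^{1/f}):\Q]=\varphi(d)f/g(f),
$$
where $g(f)$ is the product of the primes $r\mid f$ for which $b$ is an $r$th power in $\Q$. Writing $\eta$ for characters modulo $p$, we get from M\"obius inversion and~\eqref{eq:K}
\begin{align*}
\sum_{p\sim P}\ \sum_{\ord\eta=d}\eta(b)&=\sum_{f\mid d}\mu(d/f)f\,\Pi(d,f,b)\\
&=\frac X{\varphi(d)}\prod_{r\mid d}(g(r)-1)+O(P^{\vartheta+o(1)}).
\end{align*}
The main term equals $X$ if $b$ is a $d$th power in $\Q$, and vanishes otherwise. In the first case no prime occurs exactly once among $r_1,\ldots,r_{2k}$, which leaves at most $t^kk^{2k}$ tuples. Therefore
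$$
\sum_{p\sim P}\ \sum_{\ord\eta=d}\left|\sum_{\ell\in\cL}\eta(\ell)\right|^{2k}\ll X(k^2t)^k+t^{2k}P^{\vartheta+o(1)}.
$$
We discard $p$ if the innermost sum exceeds $t^{3/4}$ in absolute value for some $\eta$ with $\ord\eta\in\cD$. Since $\#\cD\le Y$ and $k^2t^{-1/2}\le e^{-1}$, the number of such $p$ is
$$
O\left(XYe^{-k}+P^{\vartheta+o(1)}\right)=O(Xe^{-w}).
$$
For $d\mid p-1$ and $c\in\F_p^*$, let $A_d(c)$ be the number of $\ell\in\cL$ for which $c\ell$ is a $d$th power modulo $p$. Every divisor $f>1$ of an element of $\cD$ lies in $\cD$. So for the remaining primes the orthogonality of characters gives
\begin{equation}
\label{eq:Ad}
|A_d(c)-t/d|\le t^{3/4}\qquad(d\in\cD,\ d\mid p-1,\ c\in\F_p^*).
\end{equation}

\smallskip
{\it Step 2: the number of small prime divisors.}
We discard $p$ if $p-1$ has at least $w$ distinct prime divisors up to $Y$. As $Y^w\le P^{1/2}$, the Brun--Titchmarsh inequality bounds the number of such $p$ by
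$$
O\left(\frac X{w!}\biggl(\sum_{r\le Y}\frac1{r-1}\biggr)^{w}\right)=O(Xe^{-w}),
$$
because the sum over $r$ is $O(\log w)$.

\smallskip
{\it Step 3: large prime divisors.}
We discard $p$ if, for some $r\mid p-1$ with $Y<r\le P^\delta$, the ratio of two distinct elements of $\cL$ is an $r$th power modulo $p$. By~\eqref{eq:K} the number of such $p$ is
$$
O\left(t^2\sum_{Y<r\le P^\delta}\left(\frac X{r(r-1)}+P^\vartheta\log P\right)\right)=O(Xe^{-w}).
$$
We also discard the exceptional primes of Lemma~\ref{lem:coset}. Then, with $s=\lceil1/\delta\rceil$,
\begin{equation}
\label{eq:Ar}
A_r(c)\le s\qquad(r\mid p-1,\ r>Y,\ c\in\F_p^*).
\end{equation}

\smallskip
{\it Step 4: sieving.}
Let $p$ be one of the remaining primes and let $c\in\F_p^*$. We apply Lemma~\ref{lem:linear} to the discrete logarithms of the elements $c\ell$, $\ell\in\cL$, taking $Q$ to be the product of the primes $r\mid p-1$ with $r<R$. We then remove those $\ell$ for which $c\ell$ is an $r$th power for some $r\mid p-1$ with $r\ge R$. By~\eqref{eq:Ad}, Step~2 and~\eqref{eq:Ar}, the number of $\ell\in\cL$ for which $c\ell$ is a primitive root is at least
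$$
\frac{c_1t}{\log R}-R^3t^{3/4}-w\left(\frac tR+t^{3/4}\right)-s\,\omega(p-1).
$$
The first term is $\gg J/(\log J)^2$ and the next two are $O(J^{24/25})$. So the expression is positive under~\eqref{eq:omega}, provided that $c_2$ is small and $J_0$ is large.
\end{proof}

\section{Main Results}

\subsection{Moments of exponential sums}

We first average over $p$. The passage from the large sieve to higher moments is the one used in~\cite{Gar,Shp}.

\begin{theorem}
\label{thm:aver}
Fix an integer $\nu\ge1$. For $2\le N\le2P^2$ and any complex weights $|\alpha_n|\le1$,
$$
\sum_{p\sim P}\max_{p\nmid a}\max_{N'\le N}\left|\sum_{n\le N'}\alpha_n\ep(aq_p(n))\right|^{2\nu}\le\left(P^{11/4}+N^\nu\right)N^\nu P^{o(1)}.
$$
\end{theorem}

\begin{proof}
For each $p$ take a maximising $a$ and let $\chi_p(n)=\ep(aq_p(n))$. For real $t$ we have
$$
\left(\sum_{n\le N}\alpha_n\e(nt)\chi_p(n)\right)^\nu=\sum_{k\le N^\nu}\rho_k\chi_p(k),
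$$
where the $\rho_k$ do not depend on $p$, and $|\rho_k|\le P^{o(1)}$ by the divisor bound. Now apply Lemma~\ref{lem:sieve} and then~\eqref{eq:compl}.
\end{proof}

Next we fix $p$ and average over $a$. The arithmetic input, also used in~\cite{Len,OS}, is that distinct fractions of height less than $p$ are distinct modulo $p^2$. This controls only the coincidences $q_p(u)=q_p(v)$ with coprime $u$ and $v$. Lemma~\ref{lem:sym} shows that these govern the whole moment.

\begin{theorem}
\label{thm:moment}
Let $k\ge1$ be any integer, let $\cL$ be a set of primes less than $p^{1/k}$, and let $T(a)=\sum_{\ell\in\cL}\ep(aq_p(\ell))$. Then
$$
\frac1p\sum_{a=0}^{p-1}|T(a)|^{2k}\le(6k)^{2k}p .
$$
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:sym} with $m=2k$ to the numbers
$$
x_\ell=\mathrm{Re}\bigl(\e(t)\ep(aq_p(\ell))\bigr),\qquad\ell\in\cL,
$$
and average over $t\in[0,1]$ and over $a$. Since $(\#\cL)^k\le p$, this gives
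$$
4^{-k}\binom{2k}k\frac1p\sum_{a=0}^{p-1}|T(a)|^{2k}\le2\,(2k)!\,4^{-k}W+(4k)^{2k}p .
$$
Here $W$ is the number of ordered pairs of disjoint $k$-element subsets of $\cL$ whose products $u,v$ satisfy $q_p(u)=q_p(v)$.

Different pairs give different reduced fractions $u/v$ with $1\le u,v<p$. These fractions are incongruent modulo $p^2$, and all lie in the subgroup of order $p-1$. Hence $W<p$. Using $\binom{2k}k\ge2^k$, we see that the moment is at most
$$
\left(2\,k!^2+32^kk^{2k}\right)p\le(6k)^{2k}p,
$$
as required.
\end{proof}

\subsection{Image size}

\begin{theorem}
\label{thm:image}
There is an absolute constant $C$ such that for $1\le N<p$,
$$
I_p(N)\ge N(\log p)^{-C\log\log\log p}.
$$
\end{theorem}

\begin{proof}
Write $N=p^{\theta_0}$. We expand $\theta_0$ greedily in unit fractions: as long as $\theta_{i-1}\ge4/\log p$, put
$$
k_i=\lceil1/\theta_{i-1}\rceil\mand\theta_i=\theta_{i-1}-1/k_i .
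$$
Then $0\le\theta_i\le\theta_{i-1}^2/(1+\theta_{i-1})$, so $\theta_i\le2^{-2^{i-1}}$. The process therefore stops after $s=O(\log\log\log p)$ steps, and
$$
e^{-4}N\le\prod_{i=1}^sp^{1/k_i}\le N .
$$
Let $\cL_i$ be the set of all primes less than $p^{1/k_i}$, and let $T_i(a)$ be the corresponding sum. As $k_i\le\frac12\log p$, the Chebyshev bound gives $\#\cL_i\gg k_ip^{1/k_i}/\log p$.

The product of any tuple in $\cL_1\times\ldots\times\cL_s$ is at most $N$. The number of pairs of tuples whose products have the same Fermat quotient is
$$
\frac1p\sum_{a=0}^{p-1}\prod_{i=1}^s|T_i(a)|^2\le\prod_{i=1}^s\left(\frac1p\sum_{a=0}^{p-1}|T_i(a)|^{2k_i}\right)^{1/k_i}\le\prod_{i=1}^s36k_i^2p^{1/k_i}.
$$
Here we have used the H\"older inequality, which applies since $\sum1/k_i\le1$, and Theorem~\ref{thm:moment}. By the Cauchy inequality,
$$
I_p(N)\ge\prod_{i=1}^s\frac{(\#\cL_i)^2}{36k_i^2p^{1/k_i}}\ge e^{-4}N(C_0\log p)^{-2s}
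$$
with an absolute constant $C_0$.
\end{proof}

\subsection{Primitive roots for every prime}

With Theorem~\ref{thm:image} in place of~\eqref{eq:Shp}, the argument of~\cite{Shp} gives the following bound.

\begin{theorem}
\label{thm:every}
We have $n_p\le p^{1/2+o(1)}$ as $p\to\infty$.
\end{theorem}

\begin{proof}
Fix $\eps\in(0,1/4)$. Let $\cA$ and $\cB$ be the sets of values of $q_p$ on $[1,p^{1/2+2\eps}]$ and $[1,p^{2\eps}]$, respectively. By Theorem~\ref{thm:image}, $\#\cA\ge p^{1/2+\eps}$ and $\#\cB\ge p^\eps$. The characteristic function of the primitive roots is
$$
\frac{\varphi(p-1)}{p-1}\sum_{d\mid p-1}\frac{\mu(d)}{\varphi(d)}\sum_{\ord\eta=d}\eta .
$$
By Lemma~\ref{lem:double}, the number of $(u,v)\in\cA\times\cB$ for which $u+v$ is a primitive root is therefore at least
$$
\frac{\varphi(p-1)}{p-1}\#\cA\,\#\cB\left(1-\frac1{\#\cA}-2^{\omega(p-1)+1}p^{-\eps^2/4}\right)>0 .
$$
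Now~\eqref{eq:log} shows that $n_p\le p^{1/2+4\eps}$.
\end{proof}

We now treat all $n\le N$ rather than a selected set of products.

\begin{theorem}
\label{thm:char}
Fix $\eps\in(0,1/4)$ and let $p^{3/4+\eps}\le N\le p^2$. Then for every nonprincipal character $\eta$ modulo $p$,
$$
\sum_{n\le N}\eta(q_p(n))\ll N\frac{\log\log p}{\log p}.
$$
The number of $n\le N$ for which $q_p(n)$ is a primitive root modulo $p$ is
$$
\frac{\varphi(p-1)}{p-1}N+O\left(N\frac{(\log\log p)^2}{\log p}\right).
$$
If~\eqref{eq:L} holds, both statements are true for $p^{1/2+\eps}\le N\le p^2$.
\end{theorem}

\begin{proof}
In both cases $N\ge p^{1/2+\kappa+\eps}$, with $\kappa$ as in Lemma~\ref{lem:energy}. So for $z=p^{\eps/4}$ we have
\begin{equation}
\label{eq:EM}
E_p(M)\le M^2p^{-1/2-\eps/2}\qquad(N/z\le M\le N).
\end{equation}
Let $(\log p)^{16}\le y\le z$. Let $\cN$ be the set of $n\le N$ which have a prime divisor in $(y,z]$ and satisfy $q_p(n)\ne0$. At most $E_p(N)^{1/2}\le Np^{-1/4}$ integers $n\le N$ have $q_p(n)=0$. Together with the standard upper bound sieve, this gives
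\begin{equation}
\label{eq:N size}
\#\cN=N+O(N\log y/\log p).
\end{equation}
We claim that for every nonprincipal $\eta$,
\begin{equation}
\label{eq:N sum}
\sum_{n\in\cN}\eta(q_p(n))\ll Ny^{-\eps/64}\log p .
\end{equation}

Let $\omega^*(m)$ be the number of distinct prime divisors of $m$ in $(y,z]$. We use the identity of Ramar\'e, as in~\cite{MR}. Since $\omega^*(\ell m)=\omega^*(m)+1$ for $\ell\in(y,z]$ with $\ell\nmid m$, we have
$$
\sum_{n\in\cN}\eta(q_p(n))=\sum_{y<\ell\le z}\ \sum_{m\le N/\ell}\frac{\eta(q_p(m)+q_p(\ell))}{\omega^*(m)+1}+O(N/y).
$$
Put $\Delta=y^{-\eps/64}$. We split $(y,z]$ into $O(\Delta^{-1}\log p)$ intervals $(V,V']$ with $V'\le(1+\Delta)V$, and in each of them we replace the condition $m\le N/\ell$ by $m\le N/V$. The total error is $O(\Delta N\log p+z)$.

Each interval now contributes a sum of the form considered in Lemma~\ref{lem:double}, with
$$
\alpha(u)=\sum_{\substack{m\le N/V\\ q_p(m)=u}}\frac1{\omega^*(m)+1}\mand\beta(v)=\sum_{\substack{V<\ell\le V'\\ q_p(\ell)=v}}1 .
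$$
By~\eqref{eq:EM}, the conditions on $\alpha$ hold with $A=N/V$ and $\delta=\eps/2$. Let $k$ be the largest integer with $(2V)^k<p$. Then $2\le k\le\log p$ and $p^{1/k}\le(2V)^{3/2}$. By the Parseval identity, the H\"older inequality and Theorem~\ref{thm:moment},
$$
\|\beta\|_2^2\le36k^2p^{1/k}\le36(\log p)^2(2V)^{3/2}\le(2V)^2y^{-1/4}.
$$
So the conditions on $\beta$ hold with $B=2V$ and $Y=y^{1/4}$. Each interval thus contributes at most $4Ny^{-\eps/32}$, which proves~\eqref{eq:N sum}. The first statement follows from~\eqref{eq:N size} and~\eqref{eq:N sum} with $y=(\log p)^{128/\eps}$.

For the second statement take $y=\exp(200\eps^{-1}(\log\log p)^2)$. By~\eqref{eq:N sum}, for each $d\mid p-1$ the number of $n\in\cN$ for which $q_p(n)$ is a $d$th power modulo $p$ equals
$$
\#\cN/d+O\left(N\exp(-2(\log\log p)^2)\right).
$$
We apply inclusion--exclusion over the primes $r\mid p-1$, and use the Bonferroni inequalities to truncate it at $\omega(d)\le h=\lceil\log\log p\rceil$. At most $(\omega(p-1)+1)^h\le(\log p)^h$ squarefree values of $d$ occur, so the remainder terms add up to $O(N/\log p)$. Since $\sigma=\sum_{r\mid p-1}1/r\ll\log\log\log p$, the truncation changes the main term by
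$$
O\biggl(N\sum_{j\ge h}\sigma^j/j!\biggr)=O(N/\log p).
$$
Thus $q_p(n)$ is a primitive root for $\#\cN\varphi(p-1)/(p-1)+O(N/\log p)$ elements $n\in\cN$. It remains to use~\eqref{eq:N size}.
\end{proof}

Since $\varphi(p-1)/(p-1)\gg1/\log\log p$, the main term of Theorem~\ref{thm:char} always dominates the error term.

\subsection{Primitive roots for almost all primes}

Put $c_p=q_p(\ell_p)$, so that $c_p\ne0$. By~\eqref{eq:log} and~\eqref{eq:Len}, for every $j\ge1$,
\begin{equation}
\label{eq:power}
q_p(\ell_p^{\,j})\equiv c_pj\pmod p\mand\log(\ell_p^{\,j})\ll j\log\log p .
\end{equation}

\begin{theorem}
\label{thm:almost all}
Assume~\eqref{eq:K}. Then for all but $o(P/\log P)$ primes $p\sim P$,
$$
\log n_p\ll(\log\log p)^2(\log\log\log p)^3 .
$$
Moreover, for all but $O(P\exp(-(\log P)^{1/200}))$ primes $p\sim P$,
$$
\log n_p\ll(\log p)^{1/2}\log\log p .
$$
\end{theorem}

\begin{proof}
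If $p$ has the property described in Lemma~\ref{lem:dilate}, we apply it with $c=c_p$ and get $\log n_p\ll J\log\log p$ from~\eqref{eq:power}.

For the first statement take $J=(\log\log P)(\log\log\log P)^3$. The number $p-1$ has $O(1)$ prime divisors exceeding $P^{1/2}$, so the Brun--Titchmarsh inequality gives
$$
\sum_{p\sim P}\omega(p-1)\ll X\log\log P .
$$
Hence~\eqref{eq:omega} fails for only $O(X/\log\log\log P)$ primes $p\sim P$.

For the second statement take $J=(\log P)^{1/2}$. If~\eqref{eq:omega} fails, then $\omega(p-1)\ge(\log P)^{1/3}$. Since $\sum_{n\le2P}2^{\omega(n)}\ll P\log P$, this happens for $O(P\exp(-(\log P)^{1/4}))$ primes $p\sim P$.
\end{proof}

The following results need neither~\eqref{eq:K} nor~\eqref{eq:L}.

\begin{theorem}
\label{thm:uncond}
{\rm(i)} There are $\gg P/(\log P)^2$ primes $p\sim P$ with
$$
n_p\ll(\log p)^{716}.
$$

{\rm(ii)} Fix an integer $d\ge2$ and a function $\psi$ tending to infinity. For almost all primes $p\equiv1\pmod d$ there is $n\le(\log p)^{\psi(p)}$ such that $q_p(n)$ is a $d$th power nonresidue modulo $p$.
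\end{theorem}

\begin{proof}
(i) As in~\cite{GM}, we use primes for which $p-1$ has no small odd prime divisor. By the linear sieve and the Bombieri--Vinogradov theorem, there are $\gg P/(\log P)^2$ primes $p\sim P$ such that $p\equiv3\pmod8$ and all prime divisors of $(p-1)/2$ exceed $P^{1/5}$. We remove the exceptional primes of Lemma~\ref{lem:coset} with $\delta=1/5$.

For each remaining $p$ there are at most four odd primes $r\mid p-1$. Hence at most $2\cdot4\cdot5=40$ primes $\ell\le\log P$ are such that $c_p\ell$ or $2c_p\ell$ is an $r$th power for one of these $r$. The $41$st prime is $179$, so some $\ell\le179$ is not among them. As $2$ is a quadratic nonresidue, so is one of $c_p\ell$ and $2c_p\ell$, and this element is a primitive root. By~\eqref{eq:power} we have $n_p\le\ell_p^{358}$, and we apply~\eqref{eq:Len}.

(ii) Fix $J$. If some $j\le J$ is a $d$th power nonresidue, then so is one of $c_p$ and $c_pj$. By~\eqref{eq:power} we can then take $n\le\ell_p^J$, which is at most $(\log p)^{\psi(p)}$ for large $p$. All other large primes $p\equiv1\pmod d$ split completely in $\Q(\zeta_d,2^{1/d},\ldots,J^{1/d})$. These fields increase with $J$ and ramify at every prime up to $J$, so their degrees tend to infinity. By the Chebotarev theorem, the density of the primes which split completely tends to zero as $J\to\infty$.
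\end{proof}

\section{Comments}
\label{sec:comments}

The natural conjecture is that $n_p\le p^{o(1)}$ for every prime, and this remains open. The powers in~\eqref{eq:power} stay below $p$ only for $j\ll\log p$. By a theorem of Graham and Ringrose~\cite{GR}, there are infinitely many primes for which all such $j$ are quadratic residues. For these primes we have nothing better than Theorem~\ref{thm:every}, whose exponent comes from the term $p^{1/2}$ in the Weil bound. The recent result of Cochrane~\cite{Coch} on sumsets in multiplicative subgroups does not help here, since it needs both summands to have $\gg p^{2/5}$ elements.

The length $J=(\log\log p)^{1+o(1)}$ used for~\eqref{eq:main} is optimal for a statement that is uniform in $c$. Indeed, let $r_1,\ldots,r_m$ be the prime divisors of $p-1$. By the Chinese remainder theorem there is $c\in\F_p^*$ such that $cj$ is an $r_j$th power for each $j\le m$, and $m=(1+o(1))\log\log p$ for almost all $p$. So an improvement of~\eqref{eq:main} along these lines needs new information about $\ell_p$ or $q_p(\ell_p)$.

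The saving in Theorem~\ref{thm:char} is limited by the integers with no prime divisor in $(y,z]$, and in particular by the primes. On the remaining integers,~\eqref{eq:N sum} saves a power of $y$. It would be interesting to save a power of $p$ in the full sum for some $N\le p$.

\end{document}
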